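\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cox}{\mathsf{Cox}}
\newcommand{\Shi}{\mathsf{Shi}}
\newcommand{\Pp}[1]{$\mathsf P_{#1}$}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Existence and non-existence of Ish arrangements\\
for crystallographic root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of Armstrong and Rhoades of defining Ish arrangements for
arbitrary crystallographic root systems is studied. For each of three
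characteristic properties of the Ish arrangement of type $A$, the root
systems to which it extends are determined. In types $D$, $E$ and $F$ it is
shown that the Shi arrangement is determined by the characteristic
polynomials of its deleted versions, so that the Shi--Ish symmetry has no
analogue in these types. A supersolvable arrangement which contains the
Coxeter arrangement and has the characteristic polynomial of the Shi
arrangement is nevertheless constructed in type $D$. It is proved that none
exists in types $E$ and $F$.
\end{abstract}

\section{Introduction}

The Shi arrangement first appeared in the study of Kazhdan--Lusztig cells, and
has since become a standard object in the theory of parking functions and
Catalan numbers. For an irreducible crystallographic root system $\Phi$, the
arrangement $\Shi(\Phi)$ consists of the Coxeter arrangement $\Cox(\Phi)$
together with the hyperplanes $\ip{\alpha}{x}=1$, $\alpha\in\Phi^+$. It has
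$(h+1)^n$ regions \cite{Shi}, where $n$ is the rank and $h$ the Coxeter number
of $\Phi$. Its cone is free \cite{Yo}, and its characteristic polynomial is
\cite{He}
\begin{equation}\label{eq:chi}
\chi(\Shi(\Phi),t)=(t-h)^n .
\end{equation}

In his work on diagonal harmonics, Armstrong \cite{Ar} introduced a second
arrangement of type $A$, the \emph{Ish arrangement}, in which each hyperplane
$x_i-x_j=1$, $i<j$, is replaced by $x_1-x_j=i$. Armstrong and Rhoades
\cite{AR} proved that the two arrangements have the same characteristic
polynomial. This remains true for their \emph{deleted} versions, in which one
keeps the Coxeter arrangement and only the affine hyperplanes indexed by a
given set of pairs $i<j$. This \emph{Shi--Ish symmetry} was studied
bijectively by Leven, Rhoades and Wilson \cite{LRW}. Abe, Suyama and Tsujie
\cite{AST} showed that the cone of the Ish arrangement is supersolvable, and
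intermediate arrangements were considered in \cite{ATT,DG}.

Deleted Shi arrangements exist for every $\Phi$, and Armstrong and Rhoades
asked for Ish arrangements in the same generality. Tran and Tsujie \cite{TT}
found a supersolvable one of type $B$. To our knowledge, the problem has
remained open in types $D$, $E$ and $F$.

The smallest case already shows how the symmetry works. Let $\alpha,\beta$ be
the simple roots of $A_2$. The Ish arrangement replaces the line
$\ip{\beta}{x}=1$ by $\ip{\alpha+\beta}{x}=2$. In both arrangements, the only
two affine lines which cross outside the Coxeter arrangement are those indexed
by $\alpha$ and $\beta$. Hence both deleted arrangements attached to
$G\subseteq\Phi^+$ have characteristic polynomial
\[
(t-1)(t-2)-|G|\,(t-2)+
\begin{cases}1&\text{if }\alpha,\beta\in G,\\0&\text{otherwise.}\end{cases}
\]
From rank three on, a further coincidence is needed, because the replacement
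can turn a pair of orthogonal hyperplanes into a non-orthogonal one. We will
see that the characteristic polynomial, which overlooks this change in type
$A$, detects it in types $D$ and $E$.
\medskip

The problem in \cite{AR} does not come with a list of axioms. We therefore
single out three properties of the Ish arrangement of type $A$, and decide for
each of them and for every $\Phi$ of rank $n\ge2$ whether there is an
arrangement $\A\supseteq\Cox(\Phi)$ with $\chi(\A,t)=(t-h)^n$ which has that
property.
\begin{enumerate}
\item[(\Pp1)] The arrangement $\A$ is not a copy of $\Shi(\Phi)$, and its
additional hyperplanes can be indexed by $\Phi^+$ so that each deleted version
of $\A$ has the same characteristic polynomial as the corresponding deleted
Shi arrangement.
\item[(\Pp2)] The additional hyperplanes of $\A$ are translates of at most $n$
reflecting hyperplanes, and the cone of $\A$ is free.
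\item[(\Pp3)] The cone of $\A$ is supersolvable.
\end{enumerate}
In \Pp1 and \Pp3 no assumption is made on the directions of the additional
hyperplanes. The answers are as follows.
\begin{center}
\begin{tabular}{c|ccc|l}
 & $A_n,\ B_n,\ C_n,\ G_2$ & $D_n\ (n\ge4)$ & $E_6,\ E_7,\ E_8,\ F_4$ & \\ \hline
\Pp1 & yes & no & no & Theorem \ref{thm:P1}\\
\Pp2 & yes & no & no & Theorem \ref{thm:P2}\\
\Pp3 & yes & yes & no & Theorem \ref{thm:P3}
\end{tabular}
\end{center}
The entries for type $A$ are due to \cite{AST,AR}, and those for \Pp2 and \Pp3
in type $B$ (hence also in type $C$) to \cite{TT}. Our main result is the
negative part of the first row. It says that in types $D$, $E$ and $F$ the
theorem of Armstrong and Rhoades holds for no arrangement other than the Shi
arrangement itself.
\medskip

The rest of this section fixes notation. In Section \ref{sec:deleted} we treat
\Pp1. We reduce it to a condition on pairs of vectors in Section
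\ref{sec:partners}, and compute the invariant of a pair in Section
\ref{sec:index}. Section \ref{sec:rigid} deals with types $D$, $E$ and $F$,
and Section \ref{sec:rest} with the remaining ones. Section \ref{sec:free},
which does not depend on Section \ref{sec:deleted}, treats \Pp2 and \Pp3.

\subsection{Preliminaries}

\paragraph{Root systems.}
Throughout, $\Phi$ is an irreducible crystallographic root system spanning a
Euclidean space $V$ of dimension $n\ge2$, with Weyl group $W$. We put
$N=|\Phi^+|$ and refer to \cite{Hu} for standard facts. A vector is called
\emph{aligned} if it is a non-zero real multiple of a root. A \emph{root
plane} is a two-dimensional subspace $P$ spanned by roots, and its \emph{type}
is that of $\Phi\cap P$. A \emph{symmetry} is a non-zero multiple of an
orthogonal map which permutes the lines spanned by the roots. A \emph{copy} of
$\Shi(\Phi)$ is its image under a symmetry.

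In type $F_4$ the long roots are $\pm\e_i\pm\e_j$, and the short roots are
$\pm\e_i$ and $\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)$. The symmetry
\[
\delta(x_1,x_2,x_3,x_4)=(x_1+x_2,\;x_1-x_2,\;x_3+x_4,\;x_3-x_4)
\]
takes short roots to long roots, and long roots to doubles of short roots.

\paragraph{Hyperplane arrangements.}
We abbreviate $\Cox(\Phi)$ to $\Cox$, and for $v\neq0$ we write
$H_v=\{x\in V:\ip{v}{x}=1\}$. The characteristic polynomial of an affine
arrangement $\A$ is given by Whitney's formula
\begin{equation}\label{eq:whitney}
\chi(\A,t)=\sum_{\B\subseteq\A}(-1)^{|\B|}\,t^{\dim\bigcap\B},
\end{equation}
in which empty intersections contribute $0$. The formula remains valid if
hyperplanes are listed with repetitions. For an affine subspace $E$, we denote
by $\A^E$ the set of hyperplanes of $E$ of the form $H\cap E$, $H\in\A$, and
we call them the \emph{traces} of $\A$ on $E$. We have
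$\chi(\Cox,t)=\prod_i(t-e_i)$, where $1=e_1<e_2\le\dots\le e_n$ are the
exponents of $\Phi$.

The cone $c\A$ has characteristic polynomial $(t-1)\chi(\A,t)$. If it is free,
then its module of logarithmic derivations has a homogeneous basis which
contains the Euler derivation, and whose degrees are the roots of this
polynomial \cite[Chapter 4]{OT}.

A central arrangement of rank $r$ is supersolvable if and only if it has a
partition into non-empty blocks $\B_1,\dots,\B_r$ with the following two
properties \cite[Theorem 4.3]{BEZ}. First, the normals of
$\B_1\cup\dots\cup\B_j$ span a space of dimension $j$, which contains no
normal of a later block. Second, any two hyperplanes of the same block meet
inside a hyperplane of an earlier block. In this case the arrangement is free,
and its characteristic polynomial is $\prod_j(t-|\B_j|)$; see \cite{OT}.

\section{Deleted arrangements and \Pp1}\label{sec:deleted}

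\subsection{Partners of the Shi arrangement}\label{sec:partners}

\begin{definition}
A family $(K_\alpha)_{\alpha\in\Phi^+}$ of affine hyperplanes of $V$ is a
\emph{partner} if, for every $G\subseteq\Phi^+$,
\[
\chi(\Cox\cup\{K_\alpha:\alpha\in G\},t)
=\chi(\Cox\cup\{H_\alpha:\alpha\in G\},t).
\]
It is \emph{trivial} if $\Cox\cup\{K_\alpha:\alpha\in\Phi^+\}$ is a copy of
$\Shi(\Phi)$.
\end{definition}

Thus \Pp1 asks for a non-trivial partner. Symmetries take partners to
partners. We begin with an inclusion--exclusion which, in type $A$, underlies
the computation in \cite{AR}. For an affine subspace $E$, possibly empty, set
\[
\psi(E)=\sum_{\B\subseteq\Cox}(-1)^{|\B|}\,t^{\dim(E\cap\bigcap\B)}.
\]
This polynomial vanishes if $E$ is empty or lies in a reflecting hyperplane.
Otherwise
\begin{equation}\label{eq:psi}
\psi(E)=\chi(\Cox^E,t)=t^{\dim E}-|\Cox^E|\,t^{\dim E-1}+\cdots .
\end{equation}

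\begin{lemma}\label{lem:psi}
A family $(K_\alpha)$ is a partner if and only if
$\psi\bigl(\bigcap_{\alpha\in F}K_\alpha\bigr)
=\psi\bigl(\bigcap_{\alpha\in F}H_\alpha\bigr)$ for all $F\subseteq\Phi^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:whitney} we have
\[
\chi(\Cox\cup\{K_\alpha:\alpha\in G\},t)
=\sum_{F\subseteq G}(-1)^{|F|}\,\psi\Bigl(\bigcap_{\alpha\in F}K_\alpha\Bigr),
\]
and likewise for $(H_\alpha)$. The claim follows by M\"obius inversion.
\end{proof}

For the negative results, only sets with $|F|\le2$ are needed. The information
which they carry is expressed by the following function.

\begin{definition}
The \emph{index} of a non-zero vector $u$ is $\kappa(u)=\infty$ if $u$ is
aligned, and otherwise
\[
\kappa(u)=\sum_{P\ni u}\bigl(|\Phi^+\cap P|-1\bigr),
\]
the sum being over the root planes which contain $u$.
\end{definition}

If $u$ is not aligned, then two reflecting hyperplanes have the same trace on
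$u^\perp$ exactly when their roots span a plane containing $u$. Hence $\Cox$
has $N-\kappa(u)$ traces on $u^\perp$. The index is invariant under
symmetries.

\begin{lemma}\label{lem:pair}
Let $v\ne v'$ be aligned vectors, and put $u=v-v'$ and $E=H_v\cap H_{v'}$. If
$u$ is aligned, then $\psi(E)=0$. Otherwise $\psi(E)$ has degree $n-2$ and
$|\Cox^E|=N-1-\kappa(u)$. In particular, $\psi(E)$ determines $\kappa(u)$.
\end{lemma}
\begin{proof}
If $v$ and $v'$ are parallel, then $u$ is aligned and $E$ is empty. Suppose
they are not. Then $E$ is an affine hyperplane of $u^\perp$ which misses the
origin, so $E$ spans $u^\perp$. Hence $E$ lies in a reflecting hyperplane if
and only if $u$ is aligned. If $u$ is not aligned, the traces of $\Cox$ on $E$
correspond bijectively to those traces on $u^\perp$ which are not parallel to
$E$. Exactly one trace is parallel to $E$, namely that of $v^\perp$.
\end{proof}

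\beg{proposition}\label{prop:vectors}
If $(K_\alpha)$ is a partner, then $K_\alpha=H_{v_\alpha}$ for distinct
aligned vectors $v_\alpha$, and
\begin{equation}\label{eq:index}
\kappa(v_\alpha-v_\beta)=\kappa(\alpha-\beta)
\qquad\text{for all }\alpha\neq\beta\text{ in }\Phi^+ .
\end{equation}
\end{proposition}
\begin{proof}
If $v$ is aligned, then $\Cox$ is the cone of $\Cox^{H_v}$, so that
\begin{equation}\label{eq:single}
\psi(H_v)=(t-e_2)\cdots(t-e_n).
\end{equation}
By Lemma \ref{lem:psi}, this is also $\psi(K_\alpha)$. It does not vanish at
$t=1$, whereas $\psi(K)$ does for every hyperplane $K$ through the origin.
Therefore $K_\alpha=H_{v_\alpha}$ for some vector $v_\alpha$.

Distinct reflecting hyperplanes which meet $H_v$ have distinct traces on it.
So $\Cox$ has $N-1$ traces on $H_v$ if $v$ is aligned, and $N$ otherwise. By
\eqref{eq:psi}, each $v_\alpha$ is aligned. For $\alpha\ne\beta$ the
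polynomial $\psi(K_\alpha\cap K_\beta)=\psi(H_\alpha\cap H_\beta)$ does not
have degree $n-1$, so $v_\alpha\neq v_\beta$. Now \eqref{eq:index} follows
from Lemma \ref{lem:pair}.
\end{proof}

\subsection{Computing the index}\label{sec:index}

Suppose that a non-aligned vector $u\ne0$ lies in two distinct root planes.
Their sum is three-dimensional, and the roots in it form a system of rank
three. In a reducible system of rank three, any two root planes share a root.
Hence this system has type $A_3$, $B_3$ or $C_3$, and we inspect these cases.

Realize $A_3$ as the set of vectors $\pm\e_i\pm\e_j$ in $\mathbb R^3$. Its
root planes are $x_i=0$, of type $A_1\times A_1$, and $x_1\pm x_2\pm x_3=0$,
of type $A_2$. Two of them meet either in the line of a root or in a
coordinate axis. An axis lies only in planes of type $A_1\times A_1$, and in
each of them it is spanned by a sum of two orthogonal roots.

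The systems $B_3$ and $C_3$ have the same root planes. These are $x_i=0$, of
type $B_2$, the planes $x_1\pm x_2\pm x_3=0$, of type $A_2$, and
$x_i=\pm x_j$, of type $A_1\times A_1$. Up to signed permutations, two of them
meet in the line of a root, or of $(1,1,1)$, or of $(1,1,2)$. Neither of the
last two vectors lies in a plane of type $B_2$.

\begin{lemma}\label{lem:DE}
Let $\Phi$ be of type $D_n$, $n\ge4$, or $E_n$. Let $\alpha\neq\pm\beta$ be
roots, let $s,s'>0$, and put $u=s\alpha-s'\beta$.
\begin{enumerate}
\item[\rm(i)] If $\ip\alpha\beta\neq0$, then $\kappa(u)=\infty$ when
$\ip\alpha\beta>0$ and $s=s'$, and $\kappa(u)=2$ otherwise.
\item[\rm(ii)] If $\ip\alpha\beta=0$, then $3\le\kappa(u)<\infty$ when $s=s'$,
and $\kappa(u)=1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the roots span a plane of type $A_2$, and $u$ is aligned exactly in the
stated case. In (ii) they span a plane of type $A_1\times A_1$, and $u$ is
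never aligned. By the inspection of $A_3$, a non-aligned $u$ can lie in a
second root plane only in case (ii) with $s=s'$.

In that case $\alpha$ and $\beta$ lie in a subsystem of type $D_4$. In $D_n$
this holds because they involve at most four coordinates. In $E_6$, $E_7$,
$E_8$ the roots orthogonal to $\alpha$ form an irreducible system, of type
$A_5$, $D_6$, $E_7$ respectively. So $W$ is transitive on pairs of orthogonal
roots, and the claim holds there as well. In standard coordinates for $D_4$,
the vector $\alpha-\beta$ is $\pm2\e_i$ or $\pm\e_1\pm\e_2\pm\e_3\pm\e_4$.
Each of these is a sum of two orthogonal roots in three ways, and hence lies
in three root planes.
\end{proof}

In type $A$ the value in (ii) for $s=s'$ is $2$, the same as in (i). This is
the coincidence mentioned in the introduction.

In $F_4$, two orthogonal roots of the same length span a plane of type $B_2$,
and so do two non-orthogonal roots of different lengths. Two orthogonal roots
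of different lengths span a plane of type $A_1\times A_1$.

\begin{lemma}\label{lem:F}
Let $\Phi=F_4$, and let $u\ne0$ be a non-aligned vector in a root plane $P$.
\begin{enumerate}
\item[\rm(i)] If $P$ has type $B_2$, then $u$ lies in no other root plane, and
$\kappa(u)=3$.
\item[\rm(ii)] If $P$ has type $A_2$, then $\kappa(u)=5$ when $u$ is
orthogonal to a root in $P$, and $\kappa(u)=2$ otherwise.
\item[\rm(iii)] If $P$ is spanned by a long root $\alpha$ and a short root
$\beta$ orthogonal to it, then $\kappa(u)=5$ when $u$ is parallel to
$\alpha\pm\beta$ or $\alpha\pm2\beta$, and $\kappa(u)=1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The irreducible parabolic subsystems of rank three have type $B_3$ or $C_3$.
By the inspection above, $u$ can lie in a second root plane only in the cases
for which the value $5$ is claimed.

The stabilizer of $\e_1$ in $W$ is transitive on the short roots at
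$60^\circ$ to $\e_1$, and on the long roots orthogonal to $\e_1$. Using $W$
and $\delta$, we therefore reduce all of these cases to $u=\e_1+\e_2+\e_3$.
Let $\{i,j,k\}=\{1,2,3\}$. Modulo $u$, the roots $\e_k$ and $\e_i+\e_j$ are
proportional, and so are the three roots $\e_4$, $\frac12(u\pm\e_4)$. Up to
sign, the other fifteen roots are $\e_i-\e_j$, $\e_i\pm\e_4$ and
$\e_i-\frac12u\pm\frac12\e_4$, and they produce no further proportionality.
Thus $\kappa(u)=1+1+1+2=5$.
\end{proof}

\subsection{Rigidity in types $D$, $E$ and $F$}\label{sec:rigid}

Proposition \ref{prop:vectors} leaves us with a problem about finite
configurations of vectors.

\begin{question}
For which $\Phi$ do the equalities \eqref{eq:index} force the set of aligned
vectors $v_\alpha$ to be the image of $\Phi^+$ under a symmetry?
\end{question}

Whenever this happens, every partner is trivial. The next two propositions
show that it happens in types $D$, $E$ and $F$.

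\begin{proposition}\label{prop:DE}
Let $\Phi$ be of type $D_n$, $n\ge4$, or $E_n$, and let $(H_{v_\alpha})$ be a
partner. Then there is a symmetry $g$ with $v_\alpha=g\alpha$ for all
$\alpha\in\Phi^+$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:DE}, two distinct aligned vectors are orthogonal if and only
if the index of their difference is neither $2$ nor $\infty$. Hence
\eqref{eq:index} gives
\[
v_\alpha\perp v_\beta\iff\alpha\perp\beta .
\]
Moreover, in this case $|v_\alpha|=|v_\beta|$, since the index is at least
$3$.

The roots orthogonal to a root $\alpha$ form a system of type
$A_1\times D_{n-2}$, $A_5$, $D_6$ or $E_7$, so they span $\alpha^\perp$. Given
$\beta\neq\alpha$ in $\Phi^+$, there is therefore a positive root $\gamma$
orthogonal to $\alpha$ and not to $\beta$. Then $v_\gamma$ is orthogonal to
$v_\alpha$ and not to $v_\beta$. Thus no two of the vectors $v_\alpha$ are
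parallel.

If $\alpha,\beta$ make an angle of $60^\circ$, then $v_\alpha-v_\beta$ is
aligned. By Lemma \ref{lem:DE}, $v_\alpha$ and $v_\beta$ have equal length and
make an angle of $60^\circ$. The highest root makes an angle of $60^\circ$ or
$90^\circ$ with every other positive root. It follows that all the $v_\alpha$
have the same length. If $\alpha,\beta$ make an angle of $120^\circ$, then
$\kappa(v_\alpha-v_\beta)=2$. Since the lengths are equal, Lemma \ref{lem:DE}
shows that $v_\alpha,v_\beta$ make an angle of $120^\circ$ too.

The Gram matrices of $(v_\alpha)$ and $(\alpha)$ are therefore proportional,
and $\alpha\mapsto v_\alpha$ extends to a multiple $g$ of an orthogonal map.
Since all $v_\alpha$ are aligned, $g$ is a symmetry.
\end{proof}

In type $F_4$ the index does not detect orthogonality. We use the root planes
of type $B_2$ instead, which we call \emph{$B_2$-planes}. Every root lies in
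three of them, and the orthogonal complement of a $B_2$-plane is again a
$B_2$-plane.

\begin{proposition}\label{prop:F}
Every partner of type $F_4$ is trivial.
\end{proposition}
\begin{proof}
Let $(H_{v_\alpha})$ be a partner. We call an aligned vector \emph{long} or
\emph{short} according to the roots on its line, and refer to this as its
\emph{kind}. The roots used as subscripts are always taken positive.
\smallskip

\noindent\emph{Step 1. For each $B_2$-plane $P$ there is a $B_2$-plane $P^*$
containing all $v_\gamma$, $\gamma\in\Phi^+\cap P$.}

Write $\Phi^+\cap P=\{\alpha,\beta,\alpha+\beta,\alpha+2\beta\}$. The vector
$u=v_\alpha-v_\beta$ has index $\kappa(\alpha-\beta)=3$. By Lemma \ref{lem:F},
$v_\alpha$ and $v_\beta$ span a $B_2$-plane $P^*$, and no other root plane
contains $u$. Let $\gamma$ be $\alpha+\beta$ or $\alpha+2\beta$. Then
$\alpha-\gamma$ and $\gamma-\beta$ are aligned, hence so are
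$v_\alpha-v_\gamma$ and $v_\gamma-v_\beta$. The sum of the last two vectors is
$u$, so they span a root plane containing $u$. This plane is $P^*$, and
therefore $v_\gamma\in P^*$.
\smallskip

\noindent\emph{Step 2. If $P\ne Q$ are $B_2$-planes with a common root and
$\alpha\in P\setminus Q$ is a root, then $v_\alpha\notin Q^*$.}

The planes $P$ and $Q$ are two coordinate planes of a subsystem of type $B_3$
or $C_3$. There one sees that $Q$ contains a root $\beta$ which is orthogonal
to $\alpha$ and has the other length. Then
$\kappa(v_\alpha-v_\beta)=\kappa(\alpha-\beta)=5$. But $v_\beta\in Q^*$, and
every non-zero vector of $Q^*$ has index $3$ or $\infty$. Hence
$v_\alpha\notin Q^*$.

Given distinct $\alpha,\gamma\in\Phi^+\cap P$, we can apply this to a second
$B_2$-plane $Q$ through $\gamma$. We find that $v_\alpha$ and $v_\gamma$ are
not parallel. So the four vectors of Step 1 lie on the four root lines of
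$P^*$, one on each.
\smallskip

\noindent\emph{Step 3. If $\alpha,\beta$ are orthogonal and of the same
length, then $v_\alpha,v_\beta$ are orthogonal, of the same kind and of the
same length.}

Choose a third root $\gamma$ of that length, orthogonal to both. By Steps 1
and 2, the vectors $v_\alpha,v_\beta,v_\gamma$ are linearly independent, and
any two of them span a $B_2$-plane. Two distinct root lines in a $B_2$-plane
are orthogonal if they are of the same kind, and make an angle of $45^\circ$
otherwise. Two of our three vectors are of the same kind, hence orthogonal. A
line at $45^\circ$ to two orthogonal lines lies in their span, so the third
vector is of that kind as well. Finally, $\alpha-\beta$ is aligned, hence so
is $v_\alpha-v_\beta$, and this forces $|v_\alpha|=|v_\beta|$.
\smallskip

Thus, on each $B_2$-plane, the assignment $\alpha\mapsto v_\alpha$ either
preserves both kinds or exchanges them. Any two roots are joined by a chain of
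roots in which consecutive ones lie in a common $B_2$-plane. So the same
alternative holds on all $B_2$-planes. Applying $\delta$ if necessary, we may
write
\[
v_\alpha=s_\alpha\bar\alpha,
\]
where $s_\alpha>0$ and $\bar\alpha$ is a root of the same length as $\alpha$.
\smallskip

\noindent\emph{Step 4. If $\alpha$ is long and $\beta$ is short, then
$s_\beta/s_\alpha\in\{1,2\}$ and $\ip{\bar\alpha}{\bar\beta}=\ip\alpha\beta$.}

If $\alpha\perp\beta$, then $\kappa(v_\alpha-v_\beta)=5$. By Lemma
\ref{lem:F}(i), $\bar\alpha$ and $\bar\beta$ do not span a $B_2$-plane, so
they are orthogonal. Lemma \ref{lem:F}(iii) then gives the ratio.

Otherwise $\alpha,\beta$ span a $B_2$-plane, and there is a short root
$\beta'$ orthogonal to it. Step 3 gives $s_\beta=s_{\beta'}$, so again
$s_\beta/s_\alpha\in\{1,2\}$. By Step 1, the angle between $\bar\alpha$ and
$\bar\beta$ is $45^\circ$ or $135^\circ$. For either value of the ratio,
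$v_\alpha-v_\beta$ is aligned if and only if this angle is $45^\circ$. The
same criterion applies to $\alpha-\beta$. By \eqref{eq:index} the two angles
agree.
\smallskip

We can now conclude. The matrix $(\ip\alpha\beta)$, with $\alpha$ long and
$\beta$ short, has rank $4$. By Step 4 the short roots $\bar\beta$ span $V$,
and every linear relation among the long roots $\alpha$ holds among the
$\bar\alpha$. So there is a linear map $g$ with $g\alpha=\bar\alpha$ for all
long $\alpha\in\Phi^+$. It preserves the length of every $\e_i\pm\e_j$, hence
it is orthogonal. Step 4 now gives $g\beta=\bar\beta$ for short $\beta$ as
well.

If $\alpha,\beta$ make an angle of $60^\circ$, then so do
$\bar\alpha,\bar\beta$. Since $v_\alpha-v_\beta$ is aligned, we get
$s_\alpha=s_\beta$. By Step 3, this also holds for orthogonal roots of the
same length. Comparing each root with the dominant root of its length, we see
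that $s_\alpha$ depends only on the length of $\alpha$. Up to a symmetry, the
set of vectors $v_\alpha$ is therefore either $\Phi^+$, or $\Phi^+$ with its
short roots doubled. The latter set is a positive system of $\delta(\Phi)$, so
it equals $\delta w(\Phi^+)$ for some $w\in W$.
\end{proof}

\subsection{The classification}\label{sec:rest}

It remains to exhibit non-trivial partners in the other types. A copy of the
Shi arrangement does not contain three parallel hyperplanes, and this will be
our test for non-triviality.

\begin{proposition}\label{prop:BCG}
There are non-trivial partners in types $B_n$, $C_n$ and $G_2$.
\end{proposition}
\begin{proof}
Put $\eta=1$ for $B_n$ and $\eta=2$ for $C_n$, and set $\e_{-i}=-\e_i$. We
index the roots by the two-element subsets $\{a,b\}$ of
$\{0,\pm1,\dots,\pm n\}$ with $a\neq-b$. To do so, we put
$r\{a,b\}=\e_a+\e_b$ if $a,b\ne0$, and $r\{a,0\}=\eta\e_a$. Consider the
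sequences
\[
\sigma=(1,\dots,n,0,-n,\dots,-1)\qquad\text{and}\qquad
\tau=(0,1,\dots,n,-n,\dots,-1).
\]
The positive roots are the $r\{\sigma_i,\sigma_j\}$ with $i<j$ and
$i+j\le2n+1$. For such a root $\alpha$ we define
$v_\alpha=r\{\tau_i,\tau_j\}$. As a set, these vectors are obtained from
$\Phi^+$ by replacing $\e_k-\e_{k+1}$ with $-\eta\e_{k+1}$ for $1\le k<n$. In
particular, the new arrangement contains the three hyperplanes
$\eta x_2=0,\pm1$.

Let $F$ be a set of pairs $\{a,b\}$, all coming from $\sigma$ or all coming
from $\tau$, and let $E$ be the intersection of the hyperplanes
$H_{r\{a,b\}}$. By Lemma \ref{lem:psi}, it suffices to show that
\begin{equation}\label{eq:BC}
\psi(E)=\begin{cases}
\prod_{j=|F|+1}^{n}(t-2j+1)&\text{if the pairs in $F$ are disjoint,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If two pairs meet, then the difference of their roots is aligned, so
$\psi(E)=0$.

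Suppose the pairs are disjoint, and consider the graph on $\{0,1,\dots,n\}$
with an edge between $|a|$ and $|b|$ for each $\{a,b\}\in F$. The vertex $0$
has degree at most one, and all other vertices have degree at most two. The
roots along a cycle would sum to zero. This is impossible, since all of our
roots with $a,b\neq0$ are positive. So the graph consists of a path ending in
$0$, with $s\ge0$ further vertices, and of $k=n-|F|$ other paths. Along each
path, the equations of $E$ say that the coordinates, taken with suitable
signs, increase by $1$ at each step. On the path ending in $0$, the first of
them equals $1/\eta$.

We now use the finite field method \cite{At}, with a large prime $p=2M+1$.
Identify the non-zero elements of $\mathbb F_p$, up to sign, with $1,\dots,M$.
A point avoids $\Cox$ if and only if its coordinates occupy $n$ distinct such
classes. The path ending in $0$ occupies the first $s$ classes in type $B$,
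and the last $s$ in type $C$. Each of the other paths occupies an interval,
and can do so in two ways. The number of points of $E$ which avoid $\Cox$ is
therefore
\[
2^k\,\frac{(M-n+k)!}{(M-n)!}=\prod_{j=n-k+1}^n(p-2j+1),
\]
which proves \eqref{eq:BC}.

In type $G_2$, the difference of two distinct roots is aligned unless they
make an angle of $150^\circ$. Place the positive roots at the angles
$0^\circ,30^\circ,\dots,150^\circ$, and replace the last one by the root at
$180^\circ$. Both sets contain exactly one pair whose difference is not
aligned. Choose a bijection between the two sets which matches these pairs. By
Lemmas \ref{lem:psi} and \ref{lem:pair} and by \eqref{eq:single}, it defines a
partner. The resulting arrangement contains three parallel lines.
\end{proof}

In type $A_n$, $n\ge2$, the Ish arrangement gives a partner by \cite{AR}, and
it contains the hyperplanes $x_1-x_3=0,1,2$. Together with Propositions
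\ref{prop:DE}, \ref{prop:F} and \ref{prop:BCG}, this proves our main theorem.

\begin{theorem}\label{thm:P1}
An arrangement with property \Pp1 exists if and only if $\Phi$ is of type
$A_n$, $B_n$, $C_n$ or $G_2$. In types $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$
and $F_4$, every partner is trivial. This is so even if the characteristic
polynomials are only required to agree for $|G|\le2$.
\end{theorem}

In the simply laced cases, rigidity carries over to the $m$-Shi arrangement,
which consists of the hyperplanes $\ip\alpha x=k$ with $\alpha\in\Phi^+$ and
$-m<k\le m$.

\begin{corollary}
Let $\Phi$ be of type $D_n$, $n\ge4$, or $E_n$, and let
$I=\{k\in\mathbb Z\setminus\{0\}:-m<k\le m\}$. Suppose that affine hyperplanes
$K_{\alpha,k}$ satisfy
\[
\chi(\Cox\cup\{K_{\alpha,k}:(\alpha,k)\in G\},t)
=\chi(\Cox\cup\{H_{\alpha/k}:(\alpha,k)\in G\},t)
\]
for all $G\subseteq\Phi^+\times I$. Then a single symmetry takes every
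$K_{\alpha,k}$ to $H_{\alpha/k}$.
\end{corollary}
\begin{proof}
Lemma \ref{lem:psi} holds, with the same proof, for the index set
$\Phi^+\times I$. For each fixed $k$ the family $(K_{\alpha,k})$ is a partner,
so $K_{\alpha,k}=H_{g_k\alpha}$ for a symmetry $g_k$. We may assume that $g_1$
is the identity. If $\alpha\perp\beta$, then
$\kappa(g_k\alpha-\beta)=\kappa(\alpha/k-\beta)$ is neither $2$ nor $\infty$,
so $g_k\alpha\perp\beta$. Since such $\beta$ span $\alpha^\perp$, every root
is an eigenvector of $g_k$. As $\Phi$ is irreducible, $g_k$ is a scalar. Thus
$K_{\alpha,k}$ has an equation $\ip\alpha x=c_k$, with $c_1=1$.

Take $\alpha,\beta,\alpha+\beta\in\Phi^+$ and $a,b,a+b\in I$. The hyperplanes
$\ip\alpha x=a$, $\ip\beta x=b$ and $\ip{\alpha+\beta}x=a+b$ meet in a
subspace of codimension two, on which $\psi$ is non-zero by Lemma
\ref{lem:pair}. So the three corresponding hyperplanes $K$ have a common
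point, and $c_{a+b}=c_a+c_b$. This gives $c_k=k$ for $k>0$, and then
$c_k=c_1-c_{1-k}=k$ for $k<0$.
\end{proof}

Before leaving \Pp1, we point out that the deleted arrangements are essential
here, since \eqref{eq:chi} alone does not characterize $\Shi(\Phi)$. In type
$D$, $E$ or $F$, choose simple roots $\beta,\gamma$ at $120^\circ$, and
replace $H_\beta$ by $H_{-\gamma}$. The result contains three parallel
hyperplanes. The arrangement
$\Shi(\Phi)\setminus\{H_\beta,H_\gamma,H_{\beta+\gamma}\}$ is invariant under
the reflections $s_\beta$ and $s_\gamma$. In both cases we add to it three
hyperplanes from the same orbit of $\langle s_\beta,s_\gamma\rangle$. The only
two of them which meet outside $\Cox$ are $H_\beta,H_\gamma$ in the first
case, and their images $H_{\beta+\gamma},H_{-\gamma}$ under $s_\gamma$ in the
second. By \eqref{eq:whitney}, the characteristic polynomial is unchanged.

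\section{Free arrangements and \Pp2, \Pp3}\label{sec:free}

We start with the constructions. Choose linear coordinates $x_1,\dots,x_n$ on
$V$, and say that an affine hyperplane has \emph{level} $j$ if $x_j$ is the
last coordinate occurring in its equation.

\begin{lemma}\label{lem:levels}
Suppose that $\A$ has $d\ge1$ hyperplanes of each level, and that any two
hyperplanes of the same level are parallel or meet inside a hyperplane of $\A$
of lower level. Then $c\A$ is supersolvable and $\chi(\A,t)=(t-d)^n$.
\end{lemma}
\begin{proof}
Take the hyperplane at infinity as the first block, followed by the $n$ levels
in increasing order.
\end{proof}

In type $B$, the construction below by translates of the coordinate
hyperplanes is essentially that of Tran and Tsujie \cite{TT}. The new point is
that it also works in type $D$, where the coordinate hyperplanes are not
reflecting hyperplanes.

\begin{proposition}\label{prop:BCD}
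Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$, let $m\ge1$, and put
$r_j=mh/2-j+1$. Let $\A$ consist of the hyperplanes
\[
x_j=\pm x_i\quad(1\le i<j\le n),\qquad
x_j=k\quad(1\le j\le n,\ k\in\mathbb Z,\ -r_j<k\le r_j).
\]
Then $\A$ contains $\Cox(\Phi)$, its cone is supersolvable, and
$\chi(\A,t)=(t-mh)^n$.
\end{proposition}
\begin{proof}
In types $B$ and $C$ we have $h=2n$, so all $r_j\geq1$ and $\A$ contains the
coordinate hyperplanes. In type $D$ we have $h=2n-2$, so $r_n\ge0$ and
$r_j\ge1$ for $j<n$. In all cases $\A\supseteq\Cox(\Phi)$, and level $j$ has
$2(j-1)+2r_j=mh$ hyperplanes.

Let $i,i'<j$ with $i\ne i'$. The equations $x_j=\pm x_i$ and $x_j=\pm x_{i'}$
imply $x_i=\pm x_{i'}$. The equations $x_j=x_i$ and $x_j=-x_i$ imply $x_i=0$,
which belongs to $\A$ because $i<n$. The equations $x_j=\pm x_i$ and $x_j=k$
imply $x_i=\pm k$, which belongs to $\A$ because $|k|\le r_j<r_i$. So Lemma
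\ref{lem:levels} applies.
\end{proof}

For $D_4$ and $m=1$, for instance, one adds to the twelve reflecting
hyperplanes the twelve hyperplanes $x_1\in\{-2,\dots,3\}$,
$x_2\in\{-1,\dots,2\}$ and $x_3\in\{0,1\}$. The characteristic polynomial is
$(t-6)^4$.

In type $G_2$, take two independent roots as coordinates $x_1,x_2$. Let level
$2$ consist of the line $x_2=1$ and the five reflecting lines other than
$x_1=0$. These lines cross at the origin and at four other points. Let level
$1$ consist of six lines $x_1=c$ which cover these five points. By Lemma
\ref{lem:levels}, this arrangement has both \Pp2 and \Pp3.

\begin{theorem}\label{thm:P3}
An arrangement with property \Pp3 exists if and only if $\Phi$ is of classical
type or of type $G_2$.
\end{theorem}
\begin{proof}
Existence follows from \cite{AST} and the constructions above. Conversely,
suppose $\A$ has \Pp3. Every block of $c\A$ then has at most $h$ elements.
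Consider the last block which contains the cone of a reflecting hyperplane.
The roots occurring in earlier blocks span a subspace $U\subseteq V$. It
contains no root of this last block, so it is proper. Hence $\Phi\cap U$ is a
proper parabolic subsystem with
\[
N-|\Phi^+\cap U|\le h .
\]
For $F_4$, $E_6$, $E_7$, $E_8$, a proper parabolic subsystem has at most $9$,
$20$, $36$, $63$ positive roots. The left-hand side is therefore at least
$15$, $16$, $27$, $57$, whereas $h=12$, $12$, $18$, $30$ respectively.
\end{proof}

The arrangement of type $D$ in Proposition \ref{prop:BCD} uses directions
which are not those of roots. To see that these cannot be traded for $n$ root
directions, even at the cost of supersolvability, we need a standard
consequence of freeness. We include its proof.

\begin{lemma}\label{lem:restriction}
If $c\A$ is free and $\chi(\A,t)=(t-d)^n$, then $|\A|-|\A^H|\ge d$ for every
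$H\in\A$.
\end{lemma}
\begin{proof}
Take a basis of logarithmic derivations of $c\A$ consisting of the Euler
derivation and $n$ derivations of degree $d$. They restrict to logarithmic
derivations of $(c\A)^{cH}$. At a point of $cH$ which lies on no other
hyperplane of $c\A$, their values span $cH$. So the Euler derivation and $n-1$
of the others have linearly independent restrictions. The determinant of their
coefficients is a non-zero polynomial of degree $1+(n-1)d$, and it is
divisible by the equation of each hyperplane of $(c\A)^{cH}$. There are
$|\A^H|+1$ such hyperplanes, so $|\A^H|\le(n-1)d$. Since $|\A|=nd$, the claim
follows.
\end{proof}

\begin{theorem}\label{thm:P2}
An arrangement with property \Pp2 exists if and only if $\Phi$ is of type
$A_n$, $B_n$, $C_n$ or $G_2$. In the other types there is none even if $h$ is
replaced in \eqref{eq:chi} by any $d\ge h$.
\end{theorem}
\begin{proof}
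Existence again follows from \cite{AST} and the constructions above. Suppose
$\A$ has \Pp2 and $\chi(\A,t)=(t-d)^n$ with $d\ge h$. Let $S$ be the set of
positive roots whose hyperplane has a proper translate in $\A$, so that
$|S|\le n$.

We claim that every root $\alpha$ lies in the span of at most two elements of
$S$. If not, put $H=\alpha^\perp$. The hyperplanes of $\A\setminus\Cox$ then
all meet $H$, and their traces are distinct and miss the origin. Therefore
\[
|\A|-|\A^H|=|\Cox|-|\Cox^H|=h-1,
\]
where the last equality is a theorem of Orlik, Solomon and Terao \cite{OST}.
This contradicts Lemma \ref{lem:restriction}, and the claim follows.

In the simply laced types a root plane contains at most three positive roots,
so the claim gives $N\le n+\binom n2$. This fails for $D_n$, $n\ge4$, where
$N=n(n-1)$, and for $E_6$, $E_7$, $E_8$, where $N=36$, $63$, $120$. In type
$F_4$ a root plane contains at most four positive roots, so the claim gives
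$N\le4+2\binom42=16$, whereas $N=24$.
\end{proof}

Two matters are not settled by these results. We have not considered the
$q,t$-Catalan statistics for which the Ish arrangement was introduced in
\cite{Ar}. We also do not know whether \Pp2 can be achieved in types $E$ and
$F$ when the $n$ directions are allowed to be arbitrary. By Theorems
\ref{thm:P1} and \ref{thm:P3}, such an arrangement would have neither \Pp1
nor \Pp3.

\end{document}
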